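\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
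\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Compact strict quasi-contact metric manifolds]{Compact strict quasi-contact metric manifolds and rigidity in the Killing case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct compact, simply connected quasi-contact metric manifolds which are not contact metric in every odd dimension at least $5$. This answers a question of Cappelletti-Montano and De Nicola, whose examples above dimension $5$ are incomplete. The new structures live on sphere bundles over Riemann surfaces and can be chosen homogeneous in dimensions $4k+1$. We also classify the complete examples with Killing characteristic vector field: they have dimension $5$, and all of them come from Sasaki-Einstein $\SU(2)$-structures. Finally, we prove that no homogeneous example exists in dimension $7$.
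\end{abstract}
\maketitle

\section{Introduction}

An almost contact metric structure $(\varphi,\xi,\eta,g)$ on $M^{2n+1}$ induces an almost Hermitian structure on the Riemannian cone over $M$. One calls it \emph{quasi-contact metric} when the cone is quasi-K\"ahler. This class was introduced by Tashiro \cite{Tashiro} and studied in \cite{KPS,PSS,HM,BJPS}. It contains the contact metric structures, whose cones are almost K\"ahler. The difference between the two classes is measured by the $2$-form
\[
B=\dd\eta-2\Phi,\qquad \Phi(X,Y)=g(X,\varphi Y),
\]
and a quasi-contact metric structure is \emph{strict} if $B$ is not identically zero.

The first strict structures were found by Cappelletti-Montano and De Nicola \cite{CDN}. They start from a Sasaki-Einstein $\SU(2)$-structure $(\varphi_1,\varphi_2,\varphi_3,\xi_0,\eta_0,g_0)$ on a $5$-manifold and a number $\mu>0$. With $\lambda=\sqrt{1+\mu^2}$, their main theorem states that
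\begin{equation}\label{eq:CDN}
\varphi=\frac{\varphi_3+\mu\varphi_1}{\lambda},\quad
\xi=\frac{2\lambda}{3}\xi_0,\quad
\eta=\frac{3}{2\lambda}\eta_0,\quad
g=\frac{3}{2\lambda^2}g_0+\frac{3}{4\lambda^2}\eta_0\otimes\eta_0
\end{equation}
is strict quasi-contact metric and that $\xi$ is Killing. In particular, $S^5$ carries homogeneous strict structures. By taking products of cones they obtain strict structures with Killing $\xi$ in all higher odd dimensions, but these are incomplete. Since nearly Sasakian manifolds of dimension greater than $5$ are Sasakian \cite{DNDY}, they ask whether completeness forces a quasi-contact metric structure to be contact metric above dimension $5$.

We show that the answer is negative in every odd dimension greater than $5$, and that it becomes positive if $\xi$ is required to be Killing. The examples come from the following construction.

\begin{theorem}\label{thm:main}
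Let $V$ be a holomorphic Hermitian vector bundle of rank $n\geq2$ over a Riemann surface $\Sigma$, with Chern curvature $R$. Let $\sigma$ be a holomorphic $1$-form on $\Sigma$ with values in $\Lambda^2V^*$, and assume that
\begin{equation}\label{eq:positivity}
\langle R(X,\overline X)w,w\rangle+|\sigma_X(\cdot,w)|^2<0
\end{equation}
for all nonzero $X\in T^{1,0}_p\Sigma$ and $w\in V_p$, $p\in\Sigma$. Then the unit sphere bundle $M^{2n+1}$ of $V$ carries a quasi-contact metric structure $(\varphi_\sigma,\xi,\eta,g_\sigma)$, depending smoothly on $\sigma$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item The form $\eta$ is independent of $\sigma$, and $\xi$ generates multiplication by unit complex numbers.
\item The form $B$ vanishes at $w\in M$ if and only if $\sigma(\cdot,w)=0$.
\item If $\sigma=0$, the structure is Sasakian. Otherwise it is strict and $\xi$ is not Killing.
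\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:compact}
Let $n\geq2$. Every oriented linear $S^{2n-1}$-bundle over a closed orientable surface admits strict quasi-contact metric structures. In particular, the compact simply connected manifold $S^2\times S^{2n-1}$ does. For $n=2k$, this manifold has a one-parameter family of pairwise non-isomorphic strict structures which are invariant under a transitive action of $\SU(2)\times\Sp(k)$.
\end{corollary}

For $\sigma=0$ and a sum of line bundles, Theorem~\ref{thm:main} gives the Sasakian structure of Yamazaki's fiber join \cite{Yamazaki}; see also \cite{Lerman,BT}. We deform its cone by adding to $\overline\partial_V$ the antilinear term determined by $\sigma$. It is well known that such a real Cauchy--Riemann operator defines an almost complex structure on the total space \cite[Section~3]{DW}. The point here is that, for $\sigma$ skew-symmetric and holomorphic, this structure admits a quasi-K\"ahler cone metric.

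The loss of the Killing property in higher dimensions cannot be avoided. Our second result is a converse to the main theorem of \cite{CDN}. Throughout the paper manifolds are connected, and $h=\frac12\Lie_\xi\varphi$.

\begin{theorem}\label{thm:Killing}
Let $M^{2n+1}$ be a strict quasi-contact metric manifold with Killing characteristic vector field. Then the eigenvalues of $h^2$ are constant, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item If $n=2$, the structure is given by \eqref{eq:CDN} for a unique $\mu>0$ and a unique Sasaki-Einstein $\SU(2)$-structure on $M$.
\item If $n\geq3$, no closed metric ball of radius $\pi/2$ in $M$ is compact.
\end{enumerate}
In particular, if $M$ is complete, then it has dimension $5$, its structure is of the form \eqref{eq:CDN}, and it is compact with finite fundamental group.
\end{theorem}

It was asserted in \cite[Theorem~A]{BJPS} that a quasi-contact metric manifold with Killing $\xi$ is K-contact, and this was disproved in \cite{CDN}. Theorem~\ref{thm:Killing} shows that, for complete manifolds, the structures \eqref{eq:CDN} are the only exceptions. Unlike the rigidity criteria in \cite{HM} and \cite[Theorem~1.3]{CDN}, it has no curvature hypothesis. The proof uses the family of quasi-contact metric structures obtained by transporting $\varphi$ along the characteristic flow. It ends with a Riccati inequality along the leaves of a foliation, in the spirit of \cite{Ferus}.

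One would like the examples of Corollary~\ref{cor:compact} to be homogeneous in all dimensions, or at least to have $B\neq0$ everywhere. Both are impossible.

\begin{theorem}\label{thm:seven}
On a complete quasi-contact metric $7$-manifold, every closed ball of radius $\pi/2$ contains a zero of $B$. Consequently, every homogeneous quasi-contact metric $7$-manifold is contact metric.
\end{theorem}

The radius $\pi/2$ is optimal in both theorems; see Section~\ref{sec:final}.

\section{Cone conventions and preliminary identities}\label{sec:prelim}

Our conventions for $\dd$ and $\wedge$ are those of \cite{CDN}. Put $\D=\ker\eta$. On $M\times\R_{>0}$, with Euler field $E=r\partial_r$, we consider
\begin{equation}\label{eq:cone}
G=\dd r^2+r^2g,\qquad JE=\xi,\qquad JX=-\varphi X-\eta(X)E\quad(X\in TM).
\end{equation}
This $J$ is the negative of the structure $\widetilde J$ of \cite{CDN}, which has no effect on the quasi-K\"ahler condition. The fundamental form $F=G(J\cdot,\cdot)$ satisfies
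\begin{equation}\label{eq:F}
2F=\dd(r^2\eta)-r^2B,\qquad \iota_E\dd F=-r^2B.
\end{equation}
The cone is quasi-K\"ahler if and only if $\dd F$ has type $(3,0)+(0,3)$ \cite[Lemma~2.2]{CDN}. Every dilation-invariant almost complex structure which is orthogonal for a cone metric comes, through \eqref{eq:cone}, from an almost contact metric structure \cite[Lemma~8.1]{CDN}.

We recall some facts from \cite[Section~2]{CDN}; see also \cite{KPS,PSS}. On a quasi-contact metric manifold, $\eta$ is a contact form with Reeb field $\xi$, and $\iota_\xi B=0$. For $X,Y,Z\in\D$,
\begin{gather}
\dd\Phi(\xi,X,Y)=B(\varphi X,Y),\label{eq:xi-dPhi}\\
g\bigl((\nabla_X\varphi)Y+(\nabla_{\varphi X}\varphi)\varphi Y,Z\bigr)=0.\label{eq:intrinsic}
\end{gather}
Moreover, $h\xi=0$, $\eta\circ h=0$, and
\begin{equation}\label{eq:A}
h\varphi=-\varphi h,\qquad \nabla_\xi\varphi=0,\qquad
A:=-\nabla\xi=\varphi+\varphi h.
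\end{equation}
If $\xi$ is Killing, then \cite[Proposition~7.1 and Lemma~7.3]{CDN} show that $h$ and $A$ are skew-adjoint, that
\begin{equation}\label{eq:A-Killing}
A^2=-\Id+h^2\ \text{ on }\D,\qquad \nabla_\xi A=0,
\end{equation}
and that the structure is strict exactly when $h\not\equiv0$.

All tensors, including $g$, are extended complex multilinearly. The following form of \eqref{eq:intrinsic} will be convenient.

\begin{lemma}\label{lem:types}
Let $Y,Z$ be sections of one of the eigenbundles of $\varphi$ in $\D\otimes\C$, and let $U$ belong to the other one. Then $g(\nabla_UY,Z)=0$.
\end{lemma}
\begin{proof}
The two terms of \eqref{eq:intrinsic}, with $X=U$, are equal. Hence
$0=g((\nabla_U\varphi)Y,Z)=\pm2i\,g(\nabla_UY,Z)$.
\end{proof}

Both obstructions to completeness will follow from an elementary observation.

\begin{lemma}\label{lem:escape}
Let $O$ be an open subset of a Riemannian manifold and let $f\colon O\to[0,\pi/2)$ be continuous. Suppose that $\{f>0\}$ is dense in $O$, and that on this set $f$ is smooth and $Zf\geq1$ for a smooth unit vector field $Z$. Then $O$ contains no compact closed ball of radius $\pi/2$.
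\end{lemma}
\begin{proof}
Suppose that it contains one, centered at $p$. For some $\delta>0$, the closed ball $C$ of center $p$ and radius $\pi/2+\delta$ is still compact and contained in $O$. Choose $q$ with $d(p,q)<\delta$ and $f(q)>0$. Up to time $\pi/2$, the integral curve of $Z$ from $q$ stays in the compact set $C\cap\{f\geq f(q)\}$. It is therefore defined on $[0,\pi/2]$, and $f>\pi/2$ at its endpoint, a contradiction.
\end{proof}

\section{Deformations of Sasakian sphere bundles}\label{sec:construction}

Let $V$ and $\sigma$ be as in Theorem~\ref{thm:main}, and let $D$ be the Chern connection. We work on the complement $V^\times$ of the zero section and omit pullbacks from the notation. In a local unitary frame, the tautological section $w$ is a column of $n$ functions, and $\sigma$ is a skew-symmetric matrix of $(1,0)$-forms on $\Sigma$. For columns of forms we write $x\cdot y=\sum_jx_j\wedge y_j$. Define
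\begin{equation}\label{eq:theta}
\beta=\sigma w,\qquad \theta=Dw+\overline\beta.
\end{equation}
The form $\beta$ takes values in $V^*$. The metric identifies $\overline{V^*}$ with $V$, so $\theta$ is a globally defined $V$-valued $1$-form. Since $\Sigma$ is a curve, the covariant exterior derivative of $\sigma$ is $\overline\partial\sigma=0$. Therefore
\begin{equation}\label{eq:structure}
D(Dw)=Rw,\qquad D\beta=-\sigma\wedge Dw,\qquad w\cdot\beta=0,
\end{equation}
where the last identity is the skew-symmetry of $\sigma$.

Let $z$ be a local holomorphic coordinate on $\Sigma$, and let $J$ be the almost complex structure on $V^\times$ whose $(1,0)$-forms are spanned by $\dd z,\theta_1,\dots,\theta_n$. Write
\[
\kappa=-\frac i2\bigl(\overline w\cdot Rw+\beta\cdot\overline\beta\bigr)
=\frac i2\,\rho\,\dd z\wedge\dd\overline z.
\]
Assumption \eqref{eq:positivity} says precisely that $\rho>0$. We thus have a $J$-Hermitian metric and its fundamental form,
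\begin{equation}\label{eq:GF}
G=\sum_j|\theta_j|^2+\rho\,|\dd z|^2,\qquad
F=\frac i2\,\theta\cdot\overline\theta+\kappa.
\end{equation}

\begin{lemma}\label{lem:is-cone}
With $r=|w|$, the manifold $(V^\times,J,G)$ is the cone \eqref{eq:cone} of an almost contact metric structure on $M=\{r=1\}$. Its characteristic field generates $w\mapsto e^{it}w$, and $r^2\eta=\Ima(\overline w\cdot Dw)$.
\end{lemma}
\begin{proof}
Let $E$ generate the real dilations of the fibers. These multiply $\theta$ by the dilation factor and $\rho$ by its square. Hence they preserve $J$, and $\Lie_EG=2G$. We have $\theta(E)=w$ and $\dd z(E)=0$, while $\overline w\cdot\theta=\overline w\cdot Dw$ by \eqref{eq:structure}. Consequently,
\[
G(E,\cdot)=\Rea(\overline w\cdot\theta)=\Rea(\overline w\cdot Dw)=r\,\dd r.
\]
Thus $G$ is a cone metric with Euler field $E$, and the first assertion follows. The field $\xi=JE$ is vertical and satisfies $Dw(\xi)=iw$. Finally, $r^2\eta=G(\xi,\cdot)=\Ima(\overline w\cdot\theta)$.
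\end{proof}

\begin{lemma}\label{lem:dF}
Let $\psi=\theta\cdot\beta$, a form of type $(2,0)$. Then
\begin{equation}\label{eq:dF}
r^2B=2\Ima\psi,\qquad
\dd F=-\Ima\sum_{j,k}\theta_j\wedge\sigma_{jk}\wedge\theta_k.
\end{equation}
\end{lemma}
\begin{proof}
Differentiate the formula for $r^2\eta$ and substitute $Dw=\theta-\overline\beta$:
\begin{align*}
\frac12\dd(r^2\eta)
&=\frac i2\,Dw\cdot D\overline w-\frac i2\,\overline w\cdot Rw\\
&=\frac i2\,\theta\cdot\overline\theta+\Ima(\theta\cdot\beta)
-\frac i2\,\beta\cdot\overline\beta-\frac i2\,\overline w\cdot Rw
=F+\Ima\psi.
\end{align*}
Together with \eqref{eq:F}, this gives the first identity and $\dd F=-\Ima\dd\psi$.

To differentiate $\psi=Dw\cdot\beta+\overline\beta\cdot\beta$, note that a term containing three $1$-forms from $\Sigma$ vanishes. Put $\chi=\overline\beta\cdot(\sigma\wedge\theta)$. Skew-symmetry of $\sigma$ gives $\theta\cdot(\sigma\wedge\overline\beta)=\chi$. Using \eqref{eq:structure}, we obtain
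\begin{align*}
\dd(Dw\cdot\beta)&=Rw\cdot\beta+Dw\cdot(\sigma\wedge Dw)
=\theta\cdot(\sigma\wedge\theta)-2\chi,\\
\dd(\overline\beta\cdot\beta)&=-(\overline\sigma\wedge D\overline w)\cdot\beta
+\overline\beta\cdot(\sigma\wedge Dw)=-\overline\chi+\chi.
\end{align*}
Hence $\dd\psi=\theta\cdot(\sigma\wedge\theta)-2\Rea\chi$, and the last term has no imaginary part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:dF}, the form $\dd F$ has type $(3,0)+(0,3)$. So the structure of Lemma~\ref{lem:is-cone} is quasi-contact metric, and it satisfies (i). The imaginary part of a $(2,0)$-form vanishes only where the form does. Since $\theta_1,\dots,\theta_n,\dd z$ are independent, $\psi$ vanishes exactly where $\beta$ does. This proves (ii).

If $\sigma=0$, then $J$ is the complex structure of $V$ and $\dd F=0$. The cone is K\"ahler, so $M$ is Sasakian. In general, $\Lie_\xi\rho=0$ and $\Lie_\xi\theta=i\theta-2i\overline\beta$. Hence
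\[
(\Lie_\xi G)(U,U)=-4\Ima\sum_j\theta_j(U)\beta_j(U),
\]
and this quadratic form is nonzero wherever $\beta\neq0$. This proves (iii).
\end{proof}

\section{Explicit compact and homogeneous examples}\label{sec:examples}

Let $\Sigma$ be a closed Riemann surface of genus $\gamma$. Choose line bundles $L_1,\dots,L_n$ of degrees $d_j>0$, with Hermitian metrics of positive curvature, and put
\[
V=L_1^{-1}\oplus\dots\oplus L_n^{-1}.
\]
By the Riemann--Roch theorem,
\[
\dim H^0(\Sigma,K_\Sigma\otimes L_1\otimes L_2)=\gamma-1+d_1+d_2\geq1.
\]
Since $L_1\otimes L_2$ is a summand of $\Lambda^2V^*$, there is a nonzero holomorphic $\sigma$. The curvature of $V$ is negative and $\Sigma$ is compact, so $s\sigma$ satisfies \eqref{eq:positivity} for all small $s$. We obtain a smooth family of quasi-contact metric structures which is Sasakian at $s=0$ and strict for $s\neq0$.

Oriented real vector bundles of rank at least $3$ over $\Sigma$ are classified by their second Stiefel--Whitney class. For $V$ this class is the parity of $\sum_jd_j$, which can be chosen freely. The first two assertions of Corollary~\ref{cor:compact} follow.

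\medskip
The examples are completely explicit on the projective line. Let $L=\mathcal O(-1)\subset\C\mathrm P^1\times\C^2$ have the induced metric, and take $V=L\otimes\C^n$. Let $\sigma_0$ be the standard complex symplectic form on the first $2k$ coordinates of $\C^n$, where $2\leq2k\leq n$. The $\SU(2)$-invariant form $z_0\dd z_1-z_1\dd z_0$ defines a nowhere vanishing holomorphic section of $K_\Sigma\otimes L^{-2}$. Let $\sigma$ be its product with $s\sigma_0$, for real $s$. In the unit frame $(1,z)/\sqrt{1+|z|^2}$ of $L$,
\[
\sigma=s\,\sigma_0\,\zeta,\qquad R=-\zeta\wedge\overline\zeta\,\Id,\qquad
\zeta=\frac{\dd z}{1+|z|^2}.
\]
Write $w=(w',w'')$, where $w'$ consists of the first $2k$ components. Then \eqref{eq:positivity} holds exactly for $|s|<1$, and
\begin{equation}\label{eq:explicit}
G=\bigl|Dw+s\,\sigma_0\overline w\,\overline\zeta\bigr|^2
+\bigl(|w|^2-s^2|w'|^2\bigr)|\zeta|^2.
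\end{equation}
For $s\neq0$, the zero set of $B$ is $\{w'=0\}$.

Suppose now that $n=2k$. The degree of $V$ is even, so $M\cong S^2\times S^{2n-1}$. The group $\SU(2)\times\Sp(k)$ preserves all the data. It is transitive on $M$, whose points are the tensors $u\otimes v$ with $u\in S^3$ and $v\in S^{4k-1}$. On $M$ we have $\psi=s(\theta\cdot\sigma_0w)\wedge\zeta$, and the forms $\theta\cdot\sigma_0w$ and $\sqrt{1-s^2}\,\zeta$ belong to a unitary coframe. By \eqref{eq:dF},
\[
|B|^2=\frac{8s^2}{1-s^2},
\]
where products of orthonormal covectors have norm one. Thus the structures with $0<s<1$ are pairwise non-isomorphic. This completes the proof of Corollary~\ref{cor:compact}.

\section{Local structure in the Killing case}\label{sec:local}

In this section and the next, $M$ is strict quasi-contact metric and $\xi$ is Killing. In particular,
\begin{equation}\label{eq:deta}
\dd\eta(U,V)=2g(U,AV).
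\end{equation}
We begin on the open dense set where the number of distinct eigenvalues of $h^2$ on $TM$ is locally constant. There we have, locally, a smooth orthogonal decomposition
\[
\D=\D_0\oplus\D_1\oplus\dots\oplus\D_N,\qquad h^2|_{\D_j}=-\mu_j^2\Id,
\]
with $\mu_0=0$ and distinct positive functions $\mu_1,\dots,\mu_N$. The bundle $\D_0$ may be zero. Each $\D_j$ is invariant under $\varphi$ and $h$. Put $\lambda_j=\sqrt{1+\mu_j^2}$ and define on $\D_j$
\[
I=\lambda_j^{-1}A\quad(j\geq0),\qquad
K=\mu_j^{-1}(\lambda_j\varphi-I)\quad(j\geq1).
\]
On $\D_0$ we have $I=\varphi$. For $j\geq1$, equation \eqref{eq:A} gives $K=(\mu_j^2\varphi-\varphi h)/(\lambda_j\mu_j)$. It follows that $I$ and $K$ are anticommuting orthogonal complex structures on $\D_j$, with
\begin{equation}\label{eq:IK}
\varphi=\lambda_j^{-1}(I+\mu_jK),\qquad h=\mu_jIK.
\end{equation}
This is the quaternionic structure of \cite[Proposition~7.2]{CDN}, in a basis adapted to $A$.

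The local flow of $\xi$ preserves $g$ and $A$, hence also $\D_j$, $\lambda_j$ and $I$. From $\Lie_\xi\varphi=2h$ we get
\begin{equation}\label{eq:LieK}
\Lie_\xi K=2\lambda_jIK\quad\text{on }\D_j.
\end{equation}
Let $\varphi_t$ be the pullback of $\varphi$ by the flow at time $t$. Then $\varphi_t=I$ on $\D_0$, and
\[
\varphi_t=\lambda_j^{-1}\bigl(I+\mu_je^{2\lambda_jtI}K\bigr)\quad\text{on }\D_j,\ j\geq1.
\]
Near any point, $(\varphi_t,\xi,\eta,g)$ is quasi-contact metric for all small $t$. We can therefore apply Lemma~\ref{lem:types} to every $\varphi_t$, always with the same connection $\nabla$.

Let $\D_j^\pm$ be the $\pm i$-eigenbundles of $I$. For $j\geq1$ and $Y\in\D_j^+$, set
\begin{gather*}
Y'=-iKY\in\D_j^-,\qquad
\varepsilon_j=\sqrt{\frac{\lambda_j-1}{\lambda_j+1}}\in(0,1),\\
Y_t=Y+\varepsilon_je^{-2i\lambda_jt}Y',\qquad
\widehat Y_t=Y-\varepsilon_j^{-1}e^{-2i\lambda_jt}Y'.
\end{gather*}
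Substitution shows that $\varphi_tY_t=iY_t$ and $\varphi_t\widehat Y_t=-i\widehat Y_t$. Together with $\D_0^+$ and $\D_0^-$, respectively, these vectors span the two eigenbundles of $\varphi_t$. We shall repeatedly use that the functions $e^{i\nu t}$ and $te^{i\nu t}$, $\nu\in\R$, are linearly independent on any interval.

\begin{lemma}\label{lem:constant}
The eigenvalues of $h^2$ are constant. Hence the above decomposition is defined on all of $M$, and $N\geq1$.
\end{lemma}
\begin{proof}
Let $Y,Z$ be sections of $\D_j^+$, $j\geq1$. Let $U$ be either an element of $\D_0^-$ or a vector $\widehat X_t$. At a fixed point,
\[
0=g(\nabla_UY_t,Z_t)=P(t)-2it\,\varepsilon_je^{-2i\lambda_jt}\,U(\lambda_j)\,g(Y',Z),
\]
where $P(t)$ and $U(\lambda_j)$ are finite sums of exponentials $e^{i\nu t}$. The coefficient of $t$ must vanish. Choosing $g(Y',Z)\neq0$ and then $t=0$, we see that $\dd\lambda_j$ vanishes on the $(-i)$-eigenspace of $\varphi$. Since $\lambda_j$ is real and $\xi(\lambda_j)=0$, it follows that $\dd\lambda_j=0$. The coefficients of the characteristic polynomial of $h^2$ thus have zero differential on a dense set, and so they are constant.
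\end{proof}

Let $\pi_k$ be the orthogonal projection onto $\D_k$, and let $\nabla^k=\pi_k\circ\nabla$ be the induced connection.

\begin{lemma}\label{lem:parallel}
For $k\geq1$, the tensors $I$ and $K$ on $\D_k$ are $\nabla^k$-parallel. If $l\geq1$ and $l\neq k$, then $\pi_l\nabla_UY=0$ for every $U\in TM$ and every section $Y$ of $\D_k$.
\end{lemma}
\begin{proof}
In the direction $\xi$ this follows from $\nabla_\xi\varphi=\nabla_\xi A=0$. For a horizontal $U$ and sections $Y$ of $\D_k^+$ and $Z$ of $\D_l^+$, with $k,l\geq1$, consider
\begin{equation}\label{eq:four}
g(\nabla_UY,Z),\qquad g(\nabla_UY',Z),\qquad g(\nabla_UY,Z'),\qquad g(\nabla_UY',Z').
\end{equation}
We claim that all four vanish if $k\neq l$, and that the first, the last and the sum of the middle two vanish if $k=l$.

The claim implies the lemma in the direction $U$. This is clear for $k\neq l$. For $k=l$, the first and last conditions say that $\nabla_U^k$ preserves the maximal isotropic subbundles $\D_k^\pm$, so $\nabla^k_UI=0$. The sum of the middle terms is $-i\,g((\nabla^k_UK)Y,Z)$. As $\nabla^k_UK$ maps $\D_k^+$ to $\D_k^-$, it vanishes on $\D_k^+$. It also vanishes on $\D_k^-$, because it anticommutes with $K$.

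For $U\in\D_0^-$, the claim follows from $g(\nabla_UY_t,Z_t)=0$ by comparing the frequencies $0,\lambda_k,\lambda_l,\lambda_k+\lambda_l$. By conjugation, the lemma holds in all directions of $\D_0$.

It remains to treat $U=X$ and $U=X'$, where $X\in\D_j^+$ and $j\geq1$. For $S\subset\{1,2,3\}$, let $\Gamma_S$ be obtained from $g(\nabla_XY,Z)$ by priming those of $X,Y,Z$ whose position lies in $S$. Put
\[
(f_1,f_2,f_3)=(\lambda_j,\lambda_k,\lambda_l),\qquad
(p_1,p_2,p_3)=(-\varepsilon_j^{-1},\varepsilon_k,\varepsilon_l),
\]
and let $f_S=\sum_{a\in S}f_a$, $p_S=\prod_{a\in S}p_a$. The identities $g(\nabla_{\widehat X_t}Y_t,Z_t)=0$ and $g(\nabla_{X_t}\widehat Y_t,\widehat Z_t)=0$ read
\begin{equation}\label{eq:two-sums}
\sum_Sp_S\Gamma_Se^{-2if_St}=0,\qquad
\sum_S(-1)^{|S|}p_S^{-1}\Gamma_Se^{-2if_St}=0.
\end{equation}
If $k=l$, we regard $\Gamma_{\{2\}}+\Gamma_{\{3\}}$ as a single unknown, and likewise $\Gamma_{\{1,2\}}+\Gamma_{\{1,3\}}$. We must show that all unknowns vanish.

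Sets with the same $f_S$ are pairwise incomparable under inclusion. Three such sets can only be the three singletons or their complements. In that case $j=k=l$, and two of the three have been merged. Hence at most two unknowns share a frequency. An unknown which is alone at its frequency is zero. For two unknowns $\Gamma_S,\Gamma_{S'}$ with $f_S=f_{S'}$, equations \eqref{eq:two-sums} give a $2\times2$ linear system, which is singular only if
\[
(p_S/p_{S'})^2=(-1)^{|S|+|S'|}.
\]
This is impossible if $|S|+|S'|$ is odd. If it is even, the symmetric difference of $S$ and $S'$ is a pair $\{a,b\}$ with $f_a=f_b$. The pair is not $\{2,3\}$, since those terms have been merged. Therefore $p_S/p_{S'}=-\varepsilon_j^{\pm2}$, whose square is not $1$. This proves the claim.
\end{proof}

From now on we write
\[
\cE=\D_1,\qquad \cV=\cE^\perp\subset TM,\qquad \pi=\pi_1,\qquad
\lambda=\lambda_1,\qquad\varepsilon=\varepsilon_1.
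\]
Let $\cS$ be the bundle of self-adjoint endomorphisms of $\cE$ which commute with $I$ and $K$. By Lemma~\ref{lem:parallel}, it is $\nabla^1$-parallel.

\begin{lemma}\label{lem:shape}
The distribution $\cV$ is integrable. There is an $\cS$-valued $1$-form $S$, vanishing on $\D_0^\perp$, such that
\begin{equation}\label{eq:L}
\pi\nabla_YZ=L_ZY,\qquad L_Z:=S_Z-A\bigl(S_{\varphi Z}+\eta(Z)\Id\bigr),
\end{equation}
for all $Y\in\cE$ and all sections $Z$ of $\cV$.
\end{lemma}
\begin{proof}
Let $U,V,W$ be eigenvector fields of $A$, with constant eigenvalues $iu,iv,iw$. Then $g(V,(\nabla_UA)W)=i(v+w)g(\nabla_UW,V)$. Since the form \eqref{eq:deta} is closed,
\begin{equation}\label{eq:closed}
(v+w)g(\nabla_UW,V)+(w+u)g(\nabla_VU,W)+(u+v)g(\nabla_WV,U)=0.
\end{equation}

Fix a section $Z$ of $\D_0^+$ and put $q(U,V)=g(\nabla_UZ,V)$. By Lemma~\ref{lem:types}, $q(\widehat X_t,Y_t)=0$ for $X\in\D_j^+$, $j\geq1$, and $Y\in\D_1^+$. If $j\neq1$, the four frequencies are distinct, so $q$ vanishes on $\D_j\times\cE$. If $j=1$, we obtain
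\begin{equation}\label{eq:q1}
q(X,Y)=q(X',Y')=0,\qquad q(X',Y)=\varepsilon^2q(X,Y').
\end{equation}
For $U\in\D_1^+$ and $V\in\D_1^-$, equation \eqref{eq:closed} with $W=Z$ gives
\begin{equation}\label{eq:q2}
q(V,U)=\frac{1-\lambda}{1+\lambda}\,q(U,V)=-\varepsilon^2q(U,V).
\end{equation}
Let $q_s=g(S_Z\cdot,\cdot)$ and $q_a$ be the symmetric and skew-symmetric parts of $q$ on $\cE$. This defines $S_Z$ for any $Z\in\D_0\otimes\C$, and $S_Z$ is real for real $Z$. By \eqref{eq:q1}, $S_Z$ commutes with $I$. By \eqref{eq:q2}, for $U\in\D_1^+$ and $V\in\D_1^-$,
\[
q_s(U,V)=\frac{q(U,V)}{1+\lambda},\qquad
q_a(U,V)=\lambda q_s(U,V)=-g(AS_{\varphi Z}U,V).
\]
Equations \eqref{eq:q1} and \eqref{eq:q2} also give $q(X,Y')=-q(Y,X')$. Thus $g(S_ZX,KY)=-g(S_ZY,KX)$, which says that $S_Z$ commutes with $K$ on $\D_1^+$, and hence on all of $\cE$. This proves \eqref{eq:L} and $S_Z\in\cS\otimes\C$ for $Z\in\D_0^+$, and by conjugation for $Z\in\D_0$. For $Z=\xi$, formula \eqref{eq:L} is the definition of $A$. For $Z$ in $\D_j$, $j\geq2$, it follows from Lemma~\ref{lem:parallel}.

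We turn to integrability. Let $Z,W$ be sections of summands of $\cV=\R\xi\oplus\D_0\oplus\D_2\oplus\dots\oplus\D_N$. We already know that $\pi\nabla_WZ=0$ unless both lie in $\D_0$. If $Z\in\D_0^+$ and $W\in\D_0^-$, then $g(\nabla_WZ,Y_t)=0$ for all small $t$. So $\pi\nabla_WZ=0$, and similarly $\pi\nabla_ZW=0$. If $Z,W\in\D_0^+$, then $g(\nabla_{\widehat X_t}Z,W)=0$ for $X\in\D_1^+$, so $g(\nabla_YZ,W)=0$ for all $Y\in\cE$. Applying \eqref{eq:closed} to $Z,W$ and $Y\in\D_1^\pm$ now gives
\[
(1\pm\lambda)\,g([Z,W],Y)=0.
\]
Since $\lambda>1$, we have $\pi[Z,W]=0$. The case of $\D_0^-$ is conjugate to this one.
\end{proof}

We regard $L$ as an $\operatorname{End}(\cE)$-valued $1$-form on $M$. It vanishes on $\cE$ and takes values in $\cS\oplus I\cS$. Let $m$ be the real rank of $\cE$, and define real $1$-forms by
\[
H=\tr S,\qquad \nu=H\circ\varphi+m\eta.
\]

\begin{proposition}\label{prop:basic}
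We have $\iota_Z\dd\nu=0$ for every $Z\in\cV$. For $Y_1,Y_2\in\cE$,
\begin{equation}\label{eq:dnu}
\dd\nu(Y_1,Y_2)=2g(Y_1,ATY_2),\qquad T=m\Id+S_{H^\sharp}.
\end{equation}
\end{proposition}
\begin{proof}
View $\pi$ as an $\cE$-valued $1$-form, and let $\dd^1$ and $R^1$ be the covariant exterior derivative and the curvature of $\nabla^1$. We have $\dd^1\pi=L\wedge\pi$. Indeed, both sides vanish on $\cE\times\cE$ and, by integrability, on $\cV\times\cV$. On $\cV\times\cE$ the identity is \eqref{eq:L}. Differentiating once more gives
\[
\cN\wedge\pi=0,\qquad \cN:=\dd^1L-L\wedge L-R^1.
\]
We show that $\iota_Z\cN=0$ for $Z\in\cV$. Evaluation on two vectors of $\cV$ and one of $\cE$ gives $\cN=0$ on $\cV\times\cV$. Evaluation on $Z\in\cV$ and $Y_1,Y_2\in\cE$ gives
\begin{equation}\label{eq:N-symmetric}
\cN(Z,Y_1)Y_2=\cN(Z,Y_2)Y_1.
\end{equation}
The values of $\cN$ commute with $I$, so \eqref{eq:N-symmetric} implies $\cN(Z,IY)=I\cN(Z,Y)$ for $Y\in\cE$. Since $L_Y=0$,
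\[
\cN(Z,Y)=C_1+IC_2-R^1(Z,Y),\qquad C_1,C_2\in\cS,
\]
where $R^1(Z,Y)$ is skew-adjoint and commutes with $I$ and $K$. An endomorphism of this form has no self-adjoint component anticommuting with $K$. The corresponding component of $I\cN(Z,Y)$ is $-IR^1(Z,Y)$, and therefore $R^1(Z,Y)=0$. Now $KC_1$ and $KIC_2$ are skew-adjoint. Hence $g(K\cN(Z,Y_1)Y_2,Y_3)$ is skew-symmetric in $Y_2,Y_3$, and it is symmetric in $Y_1,Y_2$ by \eqref{eq:N-symmetric}. Such a tensor is zero.

By \eqref{eq:L}, $\tr(IL)=\lambda\nu$. Also $\tr(I\,L\wedge L)=0$, since $L$ commutes with $I$, and $\tr(IR^1)=0$, as one sees by conjugating with $K$. Thus $\tr(I\cN)=\lambda\,\dd\nu$, and the first assertion follows.

Finally, $\nu=g(Z_0,\cdot)$ with $Z_0=m\xi-\varphi H^\sharp\in\cV$. Therefore
\[
\dd\nu(Y_1,Y_2)=-g([Y_1,Y_2],Z_0)
=g(L_{Z_0}Y_1,Y_2)-g(Y_1,L_{Z_0}Y_2).
\]
Since $\varphi Z_0=H^\sharp$ and $\eta(Z_0)=m$, the skew-adjoint part of $L_{Z_0}$ is $-AT$. This is \eqref{eq:dnu}.
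\end{proof}

\section{Classification and completeness in the Killing case}\label{sec:global}

Recall from \cite[Section~4]{CD} and \cite[Section~3]{CDN} that an $\SU(2)$-structure, with associated forms $\omega_a=g_0(\varphi_a\cdot,\cdot)$, is Sasaki-Einstein when
\begin{equation}\label{eq:SE}
\dd\eta_0=-2\omega_3,\qquad
\dd\omega_1=3\eta_0\wedge\omega_2,\qquad
\dd\omega_2=-3\eta_0\wedge\omega_1.
\end{equation}
In that case $\Ric_{g_0}=4g_0$.

\begin{proposition}\label{prop:five}
If $\cE=\D$, then $n=2$ and the structure is given by \eqref{eq:CDN} for a unique $\mu>0$ and a unique Sasaki-Einstein $\SU(2)$-structure.
\end{proposition}
\begin{proof}
Put $(\varphi_1,\varphi_2,\varphi_3)=(K,IK,I)$, extended by zero on $\xi$, and $\Omega_a=g(\varphi_a\cdot,\cdot)$. These endomorphisms satisfy the quaternionic relations on $\D$. By Lemma~\ref{lem:parallel}, each $\dd\Omega_a$ vanishes on three horizontal vectors. Equations \eqref{eq:deta} and \eqref{eq:LieK} then give
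\[
\dd\eta=-2\lambda\Omega_3,\qquad
\dd\Omega_1=2\lambda\,\eta\wedge\Omega_2,\qquad
\dd\Omega_2=-2\lambda\,\eta\wedge\Omega_1.
\]
Differentiating the second equation yields $\dd\eta\wedge\Omega_2=0$. On a vector space of dimension at least $6$, the wedge product with a symplectic form is injective on $2$-forms. Hence $n=2$. Set
\[
\eta_0=\frac{2\lambda}{3}\eta,\qquad \xi_0=\frac{3}{2\lambda}\xi,\qquad
g_0=\frac{2\lambda^2}{3}(g-\eta\otimes\eta)+\eta_0\otimes\eta_0.
\]
Then $\omega_a=\frac23\lambda^2\Omega_a$ satisfy \eqref{eq:SE}. In view of \eqref{eq:IK}, the original structure is \eqref{eq:CDN} with $\mu=\mu_1$. For uniqueness, recall from \cite[Section~5]{CDN} that any structure \eqref{eq:CDN} has $h=\mu\varphi_2$ and $A=\lambda\varphi_3$. These identities determine $\mu$ and all the initial tensors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Killing}]
Constancy of the eigenvalues is Lemma~\ref{lem:constant}. The rank of $\cE$ is a positive multiple of $4$, so $n\geq2$. If $n=2$, then $\cE=\D$, and (i) follows from Proposition~\ref{prop:five}.

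Let $n\geq3$. By the same proposition, $\cV\cap\D\neq0$. If $H$ vanished on an open set, then $\dd\nu=m\,\dd\eta$ there, and Proposition~\ref{prop:basic} would contradict the nondegeneracy of $\dd\eta$ on $\D$. Thus $u=|H|$ is positive on a dense set.

For a section $Z$ of $\cV$, Proposition~\ref{prop:basic} and Cartan's formula give $\Lie_Z\dd\nu=0$. We evaluate this on two sections of $\cE$, using \eqref{eq:dnu} and $\pi[Z,Y]=\nabla^1_ZY-L_ZY$. Since $A$ is $\nabla^1$-parallel and commutes with $L_Z$ and its adjoint $L_Z^*$, we obtain
\[
\nabla^1_ZT+L_Z^*T+TL_Z=0.
\]
Here $\tr T=m^2+u^2$ and $L_Z+L_Z^*=2S_Z$. Taking the trace gives
\[
Z(u^2)=-2mH(Z)-2\tr(S_ZS_{H^\sharp}).
\]
On $\{u>0\}$, take the unit vector field $Z=-H^\sharp/u$. By the Cauchy--Schwarz inequality, $\tr(S_{H^\sharp}^2)\geq(\tr S_{H^\sharp})^2/m=u^4/m$. Consequently,
\begin{equation}\label{eq:Riccati}
Zu\geq m+\frac{u^2}{m}.
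\end{equation}
The function $f=\arctan(u/m)$ therefore satisfies $Zf\geq1$. Lemma~\ref{lem:escape}, with $O=M$, proves (ii).

If $M$ is complete, its closed balls are compact, so $n=2$. The metrics $g$ and $g_0$ in \eqref{eq:CDN} are uniformly equivalent. Hence $g_0$ is a complete Einstein metric of positive scalar curvature, and the last assertion follows from Myers' theorem.
\end{proof}

\section{An obstruction in dimension seven}\label{sec:seven}

Let $M$ be a quasi-contact metric $7$-manifold, with no assumption on $\xi$, and let $O=\{B\neq0\}$. On $O\times\R_{>0}$ write $\dd F=\Rea\Psi$, where $\Psi$ has type $(3,0)$. By \eqref{eq:F}, $\Psi$ is nowhere zero. It is decomposable because the cone has complex dimension $4$. Hence
\[
\cK=\{U:\iota_U\dd F=0\}
\]
is a $J$-invariant distribution of real rank $2$. It is integrable since $\dd F$ is closed. Put $\cH=\cK^\perp$ and decompose $E=E_\cH+E_\cK$.

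The next proof uses the fact that, in real dimension $6$, closedness of $\Rea\Psi$ imposes a Hermitian symmetry on the Nijenhuis tensor; compare \cite{Bryant,Donaldson}.

\begin{lemma}\label{lem:leafwise}
The function $|E_\cH|^2$ is constant along the leaves of $\cK$.
\end{lemma}
\begin{proof}
We work in a foliated chart with connected plaques, and denote by $Q$ its $6$-dimensional space of plaques. The form $\dd F$ descends to $Q$. On a real vector space of dimension $6$, the real part of a complex volume form determines the complex structure up to sign \cite[Section~2]{Hitchin}. By continuity along the plaques, $J$ and $\Psi$ descend to $Q$. So does $E$, because dilations preserve $\cK$.

Choose $(1,0)$-forms $\alpha^1,\alpha^2,\alpha^3$ on $Q$ with $\Psi=\alpha^1\wedge\alpha^2\wedge\alpha^3$. Put $\Psi_1=\alpha^2\wedge\alpha^3$ and define $\Psi_2,\Psi_3$ cyclically. Write
\[
(\dd\alpha^j)^{0,2}=\sum_{k=1}^3n_{jk}\overline\Psi_k,\qquad E^k=\alpha^k(E).
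\]
The functions $n_{jk}$ and $E^k$ are constant on plaques. The $(2,2)$-part of $\dd\Psi$ is $\sum_{j,k}n_{jk}\overline\Psi_k\wedge\Psi_j$. Thus $\dd\Rea\Psi=0$ gives
\begin{equation}\label{eq:skew-Hermitian}
\overline{n_{jk}}=-n_{kj}.
\end{equation}

Complete the $\alpha^j$ to a coframe on the cone by a $(1,0)$-form $\alpha^0$ which vanishes on $\cH$, normalized so that
\[
F=\frac i2\Bigl(\alpha^0\wedge\overline\alpha^0+\sum_{j,k=1}^3G_{jk}\,\alpha^j\wedge\overline\alpha^k\Bigr).
\]
The $(0,3)$-part of $\dd F$ is $\frac12\overline\Psi$, which does not involve $\overline\alpha^0$. It follows that $(\dd\alpha^0)^{0,2}\wedge\overline\alpha^0=0$. In other words, $(\dd\alpha^0)^{0,2}$ vanishes on $\cH\times\cH$.

Consider now the $(1,0)$-form
\[
\alpha=G(E,\cdot)+iG(\xi,\cdot)=r\,\dd r+ir^2\eta=\sum_{j=0}^3e_j\alpha^j.
\]
By \eqref{eq:F}, $\dd\alpha=2iF-i\Rea(\iota_E\Psi)$. Restricting its $(0,2)$-part to $\cH$, and evaluating $\alpha$ on $E_\cH$, we find
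\begin{equation}\label{eq:e}
\sum_{j=1}^3e_jn_{jk}=-\frac i2\,\overline{E^k},\qquad
|E_\cH|^2=\sum_{k=1}^3e_kE^k.
\end{equation}
Conjugating the first identity and using \eqref{eq:skew-Hermitian} gives $E^k=2i\sum_jn_{kj}\overline{e_j}$. Let $e$ and $e'$ be the values of $(e_1,e_2,e_3)$ at two points of one plaque. Then $\sum_k(e_k-e'_k)n_{kj}=0$ by \eqref{eq:e}, and so
\[
\sum_k(e_k-e'_k)E^k=2i\sum_{j,k}(e_k-e'_k)\,n_{kj}\,\overline{e_j}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
The function $x=|E_\cH|^2/r^2$ is dilation-invariant, so it is a smooth function on $O$. We have $0<x\leq1$, since $\iota_E\dd F=-r^2B\neq0$.

Suppose that $x=1$ on an open set. There $E$ and $\xi$ lie in $\cH$, so $\cK\subset\D$. As $\D/\cK$ has complex dimension $2$, the form $\dd F$ vanishes on $\D$, and so does $\dd B$. By \eqref{eq:xi-dPhi}, $\dd B=-2\eta\wedge B(\varphi\cdot,\cdot)$. Differentiating gives $\dd\eta\wedge B(\varphi\cdot,\cdot)=0$ on $\D$. Since $\D$ has rank $6$, this forces $B=0$, a contradiction. Hence $\{x<1\}$ is dense in $O$.

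The vector field $W=E_\cK-(1-x)E$ is orthogonal to $E$ and dilation-invariant. It defines a vector field on $O$, with $g(W,W)=x(1-x)$. Lemma~\ref{lem:leafwise} and $E_\cK(r^2)=2r^2(1-x)$ give
\[
0=E_\cK(r^2x)=r^2\bigl\{2x(1-x)+Wx\bigr\}.
\]
Thus $f=\arccos\sqrt x$ satisfies $Zf=1$ on $\{f>0\}$, where $Z=W/|W|$. By Lemma~\ref{lem:escape}, $O$ contains no compact closed ball of radius $\pi/2$. This proves the first assertion. A homogeneous structure is complete and has constant $|B|$, which gives the second.
\end{proof}

\section{Final remarks}\label{sec:final}

The radius in Theorem~\ref{thm:Killing} cannot be decreased. The strict structures of \cite[Proposition~8.5]{CDN} have Killing characteristic field and are defined on warped products of a $5$-manifold $M^5$ over an open unit hemisphere of any positive even dimension. If $M^5$ is compact, every closed ball of radius less than $\pi/2$ centered over the pole is compact.

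The radius in Theorem~\ref{thm:seven} cannot be decreased either. Take \eqref{eq:explicit} with $n=3$, $k=1$ and $s\neq0$. As in Lemma~\ref{lem:is-cone}, we have $\dd|w'|^2=2\Rea(\overline{w'}\cdot\theta')$, where $\theta'=(\theta_1,\theta_2)$. So $|w'|$ has unit gradient on the cone wherever it is positive. It follows that $\arccos|w'|$ has unit gradient on $\{0<|w'|<1\}\subset M$. The points with $w''=0$ are therefore at distance at least $\pi/2$ from the zero set $\{w'=0\}$ of $B$.

Two natural questions are not settled here. First, homogeneous strict structures exist in all dimensions $4k+1\geq5$ and do not exist in dimensions $3$ and $7$. We do not know whether they exist in dimensions $4k+3\geq11$. Theorem~\ref{thm:main} cannot supply them, since a skew-symmetric form in an odd number of variables has a kernel. Second, we do not know whether any sphere $S^{2n+1}$ with $n\geq3$ admits a strict structure. By Theorem~\ref{thm:Killing}, its characteristic vector field could not be Killing.

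\end{document}
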